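# The critical level of high intensity shot noise: rate $\lambda^{-1/2}$ in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_\lambda$ be a normalised shot noise field of intensity $\lambda$ on $\mathbb R^d$, with a smooth, decaying kernel of non-zero integral, and let $f$ be its Gaussian limit. We prove that their critical percolation levels differ by $O(\lambda^{-1/2})$ for every $d\ge2$. The previous bound was $O(\lambda^{-1/2}(\log\lambda)^{3/2})$, for non-negative isotropic kernels in the plane. For $d\ge3$ even convergence was open. We deduce the result from a stochastic domination between excursion sets on the whole of $\mathbb R^d$, with a level shift of optimal order. We also prove a strong invariance principle of optimal order in every dimension.

## 1. Introduction

Let $\mathcal P_\lambda$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$, and set
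$$F_\lambda(x)=\sum_{y\in\mathcal P_\lambda}g(x-y),\qquad f_\lambda=\lambda^{-1/2}\Big(F_\lambda-\lambda\int g\Big).$$
Let $f$ be the centred stationary Gaussian field with the same covariance as $f_\lambda$. For a random field $G$, define
$$\ell_c(G)=\inf\big\{\ell:\ \mathbb P[\{G\le\ell\}\text{ has an unbounded component}]>0\big\}.$$

### Previous results

The best results I know of are due to Lachièze-Rey and Muirhead [LM]. Their main theorem assumes that:

- $d=2$;
- $g$ is isotropic and $C^4$, with derivatives of order at most $4$ bounded by $(1+|x|)^{-\beta}$ for some $\beta>2$;
- $(F_\lambda(0),\nabla F_\lambda(0))$ has a bounded density.

For such kernels $\ell_c(f)=0$, by [MRV] (see [LM, §2]). They prove that $\ell_c(f_\lambda)\to0$ and, if also $g\ge0$, that
$$\ell_c(f_\lambda)=O\big(\lambda^{-1/2}(\log\lambda)^{3/2}\big).\tag{1.1}$$
They conjecture a bound $O(\lambda^{-1/2}\log\lambda)$ or better, also for signed kernels. For $d\ge3$ they describe the convergence $\ell_c(f_\lambda)\to\ell_c(f)$ as out of reach. They note that Severo's theorem [Sev] would give $\liminf\ell_c(f_\lambda)\ge\ell_c(f)$ when $g\geq 0$.

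For $C^2$ kernels they also construct a coupling such that, for $R,t\ge1$,
$$\mathbb P\Big[\sup_{|x|\le R}|f_\lambda-f|\ge t\,\sigma_d(\lambda)\Big]\le CR^d\lambda^{C}e^{-ct}.\tag{1.2}$$
Here $\sigma_1=\lambda^{-1/2}$, $\sigma_2=\lambda^{-1/2}\sqrt{\log\lambda}$, and $\sigma_d=\lambda^{-1/d}$ for $d\ge3$. The same powers appear in the later work of Cattaneo and Yu [CY] on empirical processes indexed by Lipschitz functions.

### New results

Throughout, $\beta>d$, $w(x)=(1+|x|)^{-\beta}$, and we assume
$$g\in C^{d+1}(\mathbb R^d),\qquad |\partial^\alpha g|\le Cw\quad\text{for }|\alpha|\le d+1.\tag{G}$$

**Theorem 1 (critical level).** *Let $d\ge2$ and $\int g\ne0$. Then $\ell_c(f)$ is finite and, for all large $\lambda$,*
$$|\ell_c(f_\lambda)-\ell_c(f)|\le C\lambda^{-1/2}.$$
*Equivalently, $\ell_c(F_\lambda)=\lambda\int g+\sqrt\lambda\,\ell_c(f)+O(1)$.*

No positivity, symmetry or density assumption is made. Theorem 1 applies to every kernel covered by (1.1), and for these it gives $\ell_c(f_\lambda)=O(\lambda^{-1/2})$. It follows from a stronger statement.

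**Theorem 2 (global domination).** *Let $d\ge1$, $\int g\ne0$ and $B\ge1$. There is $C$ such that, for all large $\lambda$, the fields can be coupled so that almost surely, as subsets of $\mathbb R^d$,*
$$\{f\le\ell\}\subset\{f_\lambda\le\ell+C\lambda^{-1/2}\}\qquad\text{for all }|\ell|\le B.$$
*In another coupling the same holds with $f$ and $f_\lambda$ exchanged.*

**Theorem 3 (strong invariance principle).** *Let $d\ge1$. There are $C,c>0$ such that for every $\lambda\ge1$ the fields can be coupled so that, for all $R,t\ge1$,*
$$\mathbb P\Big[\sup_{|x|\le R}|f_\lambda-f|\ge t\lambda^{-1/2}\Big]\le CR^de^{-ct}.$$

Section 6 shows that the order $\lambda^{-1/2}$ in Theorems 2 and 3 is optimal when $\int g^3\ne0$. It also shows that Theorem 2 can fail when $\int g=0$. I do not prove a matching lower bound in Theorem 1.

### Method

The proof has two parts.

In Sections 2 and 3 we construct a coupling in which $\sqrt\lambda\,|f_\lambda-f|$ is bounded *almost surely* by a quadratic function of the Gaussian noise. We use the dyadic scheme of Komlós, Major and Tusnády [KMT]. The Haar functions used in [Kol, LM] are replaced by Alpert's piecewise polynomial wavelets [Alp]. The basic step is a multivariate conditional Tusnády inequality, in the spirit of [Ein, Zai].

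In Section 4 we absorb this unbounded error into a constant shift of the level. Compensating an interpolation by a change of parameter is an idea from [AG, DGRS, Sev], where it is carried out by local surgery. Here we use integration by parts. The key observation is that a slowly varying dilation of the noise approximately multiplies the field by a positive function. It therefore has little effect at points where the field is bounded, even if the noise nearby is large.

Constants $C,c>0$ may change from line to line and never depend on $\lambda$. We write $\gamma$ for the standard Gaussian measure on a Euclidean space and $\varphi$ for its density.

## 2. A conditional Tusnády inequality

For a half-open cube $Q$, let $\mathcal V_Q\subset L^2(Q)$ be the space of polynomials of total degree at most $d$. Define $\mathcal W_Q$ by the orthogonal decomposition
$$\bigoplus_{Q'}\mathcal V_{Q'}=\mathcal V_Q\oplus\mathcal W_Q,$$
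where $Q'$ runs over the $2^d$ dyadic children of $Q$.

In this section $Q=[0,1)^d$ carries a Poisson process $\mathcal P$ of intensity $t>0$, with $N$ points. Put $\eta=t^{-1/2}(\mathcal P-t\,dx)$. For a finite-dimensional function space $\mathcal E$, put $\eta_{\mathcal E}=\sum_e\eta(e)e$, where the sum is over an orthonormal basis. We consider two cases:

- **(a)** $\mathcal V=\{0\}$ and $\mathcal W=\mathcal V_Q$;
- **(b)** $\mathcal V=\mathcal V_Q$ and $\mathcal W=\mathcal W_Q$.

Let $X=\eta_{\mathcal V}$ and $D=\eta_{\mathcal W}$. Constants in this section depend only on $d$.

**Proposition 2.1.** *In both cases and for every $t>0$, one can construct from $(X,D)$ and an independent uniform variable a standard Gaussian vector $Z\in\mathcal W$, independent of $X$, such that almost surely*
$$\sqrt t\,|D-Z|\le C_*(1+|X|^2+|Z|^2).\tag{2.1}$$

We need two lemmas. The first is a local limit theorem of the classical Cramér–Richter type.

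The space $\mathcal V\oplus\mathcal W$ is the sum of the spaces $\mathcal V_{Q'}$ over $J$ *cells* $Q'$, where $J=1$ in case (a) and $J=2^d$ in case (b). The vector $X+D$ lies in
$$\mathcal L_t=\big\{s\in\mathcal V\oplus\mathcal W:\ t|Q'|+\sqrt t\,\langle s,1_{Q'}\rangle\in\mathbb Z\text{ for every cell }Q'\big\}.$$
This is a union of parallel affine subspaces, which we equip with Lebesgue measure.

**Lemma 2.2.** *There are $c_0>0$ and a smooth function $I(u)=|u|^2/2+O(|u|^3)$ near $0$, both independent of $t$, such that the following holds for large $t$. On $\mathcal L_t\cap\{|s|\le c_0\sqrt t\}$ the law of $X+D$ has density*
$$c\,t^{-J/2}\exp\Big\{-tI(s/\sqrt t)+O\big((1+|s|)/\sqrt t\big)\Big\}.$$

*Proof.* The cells are independent, so by scaling it suffices to treat $J=1$. Let $1,p_1,\dots,p_k$ be an orthonormal basis of $\mathcal V_Q$, and let $p=(p_1,\dots,p_k)$. Let $\xi_1,\xi_2,\dots$ be independent uniform points of $Q$. The vectors $p(\xi_i)$ are bounded and centred, with identity covariance. Their Cramér rate function $I_0$ is smooth near $0$, and $I_0(v)=|v|^2/2+O(|v|^3)$.

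For small $v$, tilt the law of $p(\xi_1)$ exponentially so that its mean is $v$. Its covariance becomes $\mathrm{Id}+O(|v|)$.

We use van der Corput's estimate [SW, Proposition 2.1]: if $P$ is a real polynomial of degree at most $d$ whose non-constant coefficients have total absolute value $M$, then
$$\Big|\int_Qe^{iP}h\Big|\le CM^{-1/d}\|h\|_{C^1}.$$
So the tilted characteristic function at frequency $\omega$ is $O(|\omega|^{-1/d})$, uniformly in small $v$. By compactness, its modulus is also uniformly bounded away from $1$ outside any neighbourhood of $0$.

By Fourier inversion, for $n\ge n_0$ the sum of $n$ tilted vectors has a bounded continuous density. Its value at the mean $nv$ is $(2\pi n)^{-k/2}(1+O(|v|+n^{-1/2}))$. Undoing the tilt, the density $q_n$ of $\sum_{i\le n}p(\xi_i)$ satisfies
$$q_n(nv)=(2\pi n)^{-k/2}\exp\{-nI_0(v)+O(|v|+n^{-1/2})\}.\tag{2.2}$$

Write $s/\sqrt t=(u_0,u')$ in the chosen basis. The point $s$ corresponds to $N=n=t(1+u_0)$ and $v=u'/(1+u_0)$. The density at $s$ is $\mathbb P[N=n]\,t^{k/2}q_n(nv)$. Stirling's formula and (2.2) give the claim, with
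$$I(u)=(1+u_0)\log(1+u_0)-u_0+(1+u_0)\,I_0\big(u'/(1+u_0)\big).\qquad\square$$

**Lemma 2.3.** *Let $\rho$ be measurable on $\mathbb R^k$, with $\int\rho\,d\gamma=0$ and $|\rho(z)|\le\min\{\frac12,a+b|z|\}$, where $a,b\geq 0$. Then $Z\sim\gamma$ and $Z'\sim(1+\rho)\gamma$ can be coupled so that*
$$|Z-Z'|\le C_k\min\{1,\ a+b+b|Z|\}.$$

*Proof.* We use Moser's flow [Mos]. Let $P_s$ be the Ornstein–Uhlenbeck semigroup. For $\sigma>0$ put $\rho_\sigma=P_\sigma\rho$ and $v=\int_\sigma^\infty\nabla P_s\rho\,ds$. Both are smooth with bounded derivatives. Moreover $|\rho_\sigma|\le\frac12$ and $\operatorname{div}(v\varphi)=-\rho_\sigma\varphi$. The formula
$$\nabla P_s\rho(z)=\frac{e^{-s}}{\sqrt{1-e^{-2s}}}\int y\,\rho\big(e^{-s}z+\sqrt{1-e^{-2s}}\,y\big)\,d\gamma(y)$$
gives $|v(z)|\le C\min\{1,a+b+b|z|\}$, uniformly in $\sigma$.

By the continuity equation, the flow of $v/(1+\tau\rho_\sigma)$ over $\tau\in[0,1]$ carries $\gamma$ to $(1+\rho_\sigma)\gamma$. Each trajectory stays within distance $C$ of its starting point, so its displacement obeys the stated bound. Let $\sigma\to0$ and take a subsequential weak limit of these couplings. The bound is a closed condition, so it survives. $\square$

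*Proof of Proposition 2.1.* We choose $c_1$ small, then $c_2$ much smaller, then $t_0$ large. In Steps 1–4 we assume $t\ge t_0$ and condition on $X=x$, where $|x|\le c_2\sqrt t$. Statements hold for almost every such $x$.

**Step 1: removing the lattice.** Let $\mathcal W_0$ be the kernel of the map $y\mapsto(\langle y,1_{Q'}\rangle)_{Q'}$ on $\mathcal W$. In case (a) the image of this map is $\mathbb R$. In case (b) it is the hyperplane of vectors with sum zero, because the only cellwise constant functions in $\mathcal V_Q$ are the constants.

Hence $\{y\in\mathcal W:x+y\in\mathcal L_t\}$ is a translate of $\mathcal W_0+t^{-1/2}\Lambda$, where $\Lambda$ is a fixed full-rank lattice in $\mathcal W\ominus\mathcal W_0$. Put $\tilde D=D+t^{-1/2}\Theta$, with $\Theta$ independent and uniform on a fundamental parallelepiped of $\Lambda$.

Moving $s$ by $O(t^{-1/2})$ changes $tI(s/\sqrt t)$ by $O((1+|s|)/\sqrt t)$. So by Lemma 2.2, on $\{|y|\le4c_1\sqrt t\}$ the vector $\tilde D$ has a Lebesgue density proportional to
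$$\exp\Big\{-tI\big((x+y)/\sqrt t\big)+O\big((1+|x|+|y|)/\sqrt t\big)\Big\}.\tag{2.3}$$

**Step 2: the tail.** We claim that, for some $c_3>0$ depending on $c_1$ but not on $c_2$,
$$\mathbb P\big[|\tilde D|>c_1\sqrt t\ \big|\ X=x\big]\le e^{-c_3t}.\tag{2.4}$$
In case (a) this follows from Bernstein's inequality, valid for all $t,u>0$:
$$\mathbb P[|D|\ge u]\le C\exp\{-c\min(u^2,u\sqrt t)\}.\tag{2.5}$$

In case (b), $x$ determines $N=n\in[t/2,2t]$ and $\sum_{i\le n}p(\xi_i)=nv$, with $|v|\le2c_2$. Condition first on $N=n$ only. Since $\mathcal W\perp1$, we have $\sqrt tD=\sum_{i\le n}\tilde p(\xi_i)$ for a bounded centred function $\tilde p$. The event in (2.4) implies the event
$$A=\Big\{\Big|\sum_{n_0<i\le n}\tilde p(\xi_i)\Big|>c_1t/2\Big\}.$$
By Hoeffding's inequality, $\mathbb P[A]\le Ce^{-cc_1^2t}$. The event $A$ is independent of $\xi_1,\dots,\xi_{n_0}$. So the law of $\sum_{i\le n}p(\xi_i)$ restricted to $A$ has density at most $\|q_{n_0}\|_\infty\mathbb P[A]$. By (2.2), $q_n(nv)\ge ct^{-k/2}e^{-Cc_2^2t}$. Dividing these two bounds gives (2.4).

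**Step 3: making the exponent quadratic.** This is the Morse lemma with a parameter. For small $u\in\mathcal V$, let $v_*(u)=O(|u|^2)$ be the local minimiser of $v\mapsto I(u+v)$ on $\mathcal W$. Taylor's formula with integral remainder gives
$$I(u+v)=I(u+v_*)+\tfrac12\langle M(u,v)(v-v_*),v-v_*\rangle,$$
where $M=\mathrm{Id}+O(|u|+|v|)$ is smooth and symmetric. Define $T(y)=\sqrt t\,M^{1/2}(v-v_*)$, evaluated at $u=x/\sqrt t$ and $v=y/\sqrt t$. Then $tI((x+y)/\sqrt t)-|T(y)|^2/2$ does not depend on $y$, and
$$|T(y)-y|\le C\frac{|x|^2+|y|^2}{\sqrt t},\qquad\nabla T(y)=\mathrm{Id}+O\Big(\frac{|x|+|y|}{\sqrt t}\Big).$$
For small $c_1$, the map $T$ is injective on the ball of radius $4c_1\sqrt t$ and moves its points by at most $c_1\sqrt t$. The image of this ball contains the ball of radius $2c_1\sqrt t$.

Put $R=T(\tilde D)$ if $|\tilde D|\le4c_1\sqrt t$, and $R=\tilde D$ otherwise. Then $|\tilde D|\le2|R|+|x|$, so
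$$\sqrt t\,|D-R|\le C(1+|x|^2+|R|^2).\tag{2.6}$$
By (2.4), the event $|R|>2c_1\sqrt t$ has probability at most $e^{-c_3t}$. By (2.3), on $\{|z|\le2c_1\sqrt t\}$ the density of $R$ is
$$\kappa\,\varphi(z)\big(1+O((1+|x|+|z|)/\sqrt t)\big)\tag{2.7}$$
for some $\kappa=\kappa(t,x)$. Integrating gives $\kappa=1+O((1+|x|)/\sqrt t)$, so (2.7) holds with $\kappa=1$. Its implicit constant does not depend on $c_1$ or $c_2$.

**Step 4: the central region.** Let $\mathcal B=\{|z|\le2c_2\sqrt t\}$. On $\mathcal B$, let $1+\rho$ be the density of $R$ with respect to $\gamma$. Off $\mathcal B$, let $1+\rho$ be the constant $\mathbb P[R\notin\mathcal B]/\gamma(\mathcal B^c)$. Then $\int\rho\,d\gamma=0$. Step 3 gives
$$\big|\mathbb P[R\notin\mathcal B]-\gamma(\mathcal B^c)\big|\le Cc_1\gamma(\mathcal B^c)+e^{-c_3t}+Ce^{-c_1^2t},$$
while $\gamma(\mathcal B^c)\ge ce^{-4c_2^2t}$. So our choice of constants makes $|\rho|\le\frac12$ everywhere. We also have $|\rho(z)|\le C(1+|x|+|z|)/\sqrt t$. On $\mathcal B$ this is (2.7), and off $\mathcal B$ it holds because $|z|/\sqrt t>2c_2$.

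Take $(Z,Z')$ from Lemma 2.3. The laws of $Z'$ and $R$ agree on $\mathcal B$, so we may couple them so that $R=Z'$ whenever $Z'\in\mathcal B$. If $|Z|\le c_2\sqrt t$, then $Z'\in\mathcal B$, since $|Z-Z'|\le C$. In that case Lemma 2.3 and (2.6) give (2.1).

For all pairs $(t,x)$ not treated so far, take $Z\sim\gamma$ independent of $D$. By measurable selection the couplings can be chosen measurably in $x$. Since $Z$ has conditional law $\gamma$, it is independent of $X$.

**Step 5: the remaining event.** Let $\Omega'$ be the event that $t<t_0$, or $|X|>c_2\sqrt t$, or $|Z|>c_2\sqrt t$. On $\Omega'$ we have $\sqrt t\le C(1+|X|+|Z|)$. So it suffices to bound $\sqrt t|D|$ by $C(1+|X|^2+|Z|^2)$ there.

In case (b) this follows from $\sqrt t|D|\le CN\le C(t+\sqrt t|X|)$.

In case (a), recouple the laws of $D$ and $Z$ restricted to $\Omega'$ so that $|D|$ is a non-decreasing function of $|Z|$. Here $\Omega'$ is either the whole space or an upper tail event of $|Z|$. So almost every value $(u,z)$ of $(|D|,|Z|)$ on $\Omega'$ satisfies
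$$ce^{-z^2}\le\mathbb P[|Z|\ge z]\le\mathbb P[|D|\ge u].$$
By (2.5), either $u\le C(1+z)$ or $u\sqrt t\le C(1+z^2)$. Both give the required bound. $\square$

## 3. The coupling

Let $Q_0=[0,1)^d$ and $\eta=\lambda^{-1/2}(\mathcal P_\lambda-\lambda\,dx)$. A dyadic subcube of $Q_0$ has *generation* $j$ if its side is $2^{-j}$. Combine orthonormal bases of $\mathcal V_{Q_0}$ and of all the spaces $\mathcal W_Q$ into an orthonormal basis $(h_a)_{a\ge0}$ of $L^2(Q_0)$, with $h_0=1$.

Put $b_a=1$ if $h_a\in\mathcal V_{Q_0}$, and $b_a=2^{-j(d+1)}$ if $h_a\in\mathcal W_Q$ with $Q$ of generation $j$. Then $\sum_ab_a<\infty$. By Taylor's theorem,
$$|\langle h,h_a\rangle|\le Cb_a|Q|^{1/2}\|h\|_{C^{d+1}},\tag{3.1}$$
where $Q$ is the cube associated with $h_a$.

**Proposition 3.1.** *For every $\lambda>0$ one can couple $\eta$ with independent standard normal variables $(Z_a)$ so that almost surely, for all $h\in C^{d+1}([0,1]^d)$,*
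$$\Big|\eta(h1_{Q_0})-\sum_aZ_a\langle h,h_a\rangle\Big|\le C\lambda^{-1/2}\|h\|_{C^{d+1}}\sum_ab_a(1+Z_a^2).$$

*Proof.* For a dyadic cube $Q$ put $X_Q=\eta_{\mathcal V_Q}$, $D_Q=\eta_{\mathcal W_Q}$ and $t_Q=\lambda|Q|$. Let $N_Q$ be the number of points in $Q$.

Case (a) of Proposition 2.1 couples $X_{Q_0}$ with a Gaussian vector $Z_*$. After rescaling, case (b) with $t=t_Q$ couples each $D_Q$ with a Gaussian vector $Z_Q$ independent of $X_Q$. We use a fresh uniform variable each time.

Cubes of one generation carry independent Poisson processes. So the $Z_Q$ of generation $j$ are mutually independent, and they are independent of the $X_Q$ of generation $j$ together with the earlier uniform variables. The latter variables determine $Z_*$ and all earlier $Z_Q$. Hence all the Gaussian vectors are independent. Let $(Z_a)$ be their coordinates.

It remains to control the term $|X_Q|^2$ in (2.1). Fix $c_4\in(0,1]$ with $8C_*^2c_4\le1$, and define
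$$E_Q=\min\{|X_Q|^2,\ c_4(N_Q+t_Q)\}.$$
We claim that
$$\sqrt{t_Q}\,|D_Q-Z_Q|\le C(1+|Z_Q|^2+E_Q),\tag{3.2}$$
$$\sum_{Q'\text{ child of }Q}E_{Q'}\le2E_Q+C(1+|Z_Q|^2).\tag{3.3}$$
Drop the index $Q$. By additivity and orthogonality, the left side of (3.3) is at most $\min\{c_4(N+t),\,|X|^2+|D|^2\}$.

If $E=c_4(N+t)$, then (3.3) is immediate. Also (3.2) follows from $\sqrt t|D|\le CN$ and $\sqrt t|Z|\le t+|Z|^2$.

Otherwise $E=|X|^2$, and (3.2) is (2.1). From $|X|^2\le c_4(N+t)\le c_4(2t+\sqrt t|X|)$ we get $|X|\le2\sqrt{c_4t}$ and $N+t\le4t$. If $1+|Z|^2\ge t$, the second bound proves (3.3). If $1+|Z|^2<t$, then (2.1) gives
$$|D|\le C(1+|Z|)+2C_*\sqrt{c_4}\,|X|.$$
Hence $|D|^2\le C(1+|Z|^2)+|X|^2$, and (3.3) follows again.

We also have $E_{Q_0}\le C(1+|Z_*|^2)$. Indeed, if $1+|Z_*|^2\le\lambda$, then (2.1) gives $|X_{Q_0}|\le C(1+|Z_*|)$. Otherwise it gives $N_{Q_0}+\lambda\le2\lambda+\sqrt\lambda|X_{Q_0}|\le C(1+|Z_*|^2)$.

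Let $e_j$ and $z_j$ be the sums of $E_Q$ and of $1+|Z_Q|^2$ over generation $j$. By (3.3), $e_{j+1}\le2e_j+Cz_j$. Since $2<2^{d+1}$,
$$\sum_j2^{-j(d+1)}(e_j+z_j)\le C\Big(e_0+\sum_j2^{-j(d+1)}z_j\Big)\le C\sum_ab_a(1+Z_a^2).\tag{3.4}$$

The piecewise polynomial projections of $h$ converge to $h$ uniformly. So the difference to be estimated equals
$$\langle X_{Q_0}-Z_*,h\rangle+\sum_Q\langle D_Q-Z_Q,h\rangle.$$
Apply (2.1) to the first term, and (3.1), (3.2) and (3.4) to the sum, using $|Q|^{1/2}t_Q^{-1/2}=\lambda^{-1/2}$. $\square$

### Proof of Theorem 3

Apply Proposition 3.1 independently in each cube $l+Q_0$, $l\in\mathbb Z^d$. This gives independent standard normal variables $Z_i$, indexed by pairs $i=(l,a)$. We identify $l\in\mathbb Z^d$ with the index $(l,0)$. Put
$$\phi_i(x)=\int_{Q_0}g(x-l-y)h_a(y)\,dy,\qquad w_i(x)=b_aw(x-l).$$
By (G) and (3.1),
$$|\phi_i|\le C_0w_i,\qquad\sum_iw_i\le C,\qquad\sum_{l\in\mathbb Z^d}\phi_l\equiv\int g.\tag{3.5}$$
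The series
$$f=\sum_iZ_i\phi_i,\qquad U=\sum_i(1+Z_i^2)w_i$$
almost surely converge locally uniformly. By Parseval's identity, $f$ has the required covariance. Summing Proposition 3.1 over the cubes gives, almost surely,
$$|f_\lambda-f|\le C\lambda^{-1/2}U\quad\text{on all of }\mathbb R^d.\tag{3.6}$$

For a finite set $A\subset\mathbb Z^d$, we have $\sum_{k\in A}\sup_{k+[0,1]^d}U\le\sum_i\omega_i(1+Z_i^2)$ with deterministic weights satisfying $0\le\omega_i\le C$ and $\sum_i\omega_i\le C|A|$. Hence, for small $c$,
$$\mathbb E\exp\Big(c\sum_{k\in A}\sup_{k+[0,1]^d}U\Big)\le e^{C|A|}.\tag{3.7}$$
Theorem 3 follows from (3.6), the case $|A|=1$ of (3.7), and a union bound. $\square$

## 4. Absorbing the error into the level

Let $\mathcal T_B$ be the class of functionals $\Phi(h)=\Psi(h(x_1),\dots,h(x_p))$, with any number of points $x_q\in\mathbb R^d$, such that:

- $\Psi$ is smooth, bounded and non-decreasing in each variable, with bounded derivatives;
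- $\partial_q\Psi(u)=0$ whenever $|u_q|>B$.

The derivative of $\Phi$ at $h$ is the non-negative measure
$$\pi_h=\sum_q\partial_q\Psi(h(x_1),\dots,h(x_p))\,\delta_{x_q},$$
which is supported on $\{|h|\le B\}$. We write $\pi_h(u)$ for $\int u\,d\pi_h$.

For random fields $G,G'$ depending on a small parameter $\delta>0$, write $G\preceq G'$ if for every $B\ge1$ there are $C,\delta_0>0$ such that
$$\mathbb E\,\Phi(G-C\delta)\le\mathbb E\,\Phi(G')\qquad\text{for all }\Phi\in\mathcal T_B\text{ and }\delta\le\delta_0.$$
The constants must not depend on $\Phi$. The relation holds whenever $G\le G'+C\delta$. If $\Phi\in\mathcal T_B$ and $|c|\le1$, then $\Phi(h+c)$ and $-\Phi(-h+c)$ belong to $\mathcal T_{B+1}$. Hence $\preceq$ is transitive, and $G\preceq G'$ implies $-G'\preceq-G$.

**Proposition 4.1.** *If $\int g\ne0$, then $f+\delta U\preceq f-\delta U$.*

The rest of this section proves the proposition. Replacing $g$ by $-g$ does not change the law of $(f,U)$, so we assume $\int g>0$.

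### 4.1 Slowly varying weights

We freely use the standard bound $\sum_lw(x-l)w(l-k)\le Cw(x-k)$, and the fact that $w(x)\le Cw(y)$ for $|x-y|\le\sqrt d$.

**Lemma 4.2.** *Let $\chi(x)=w(x/L)$. As $L\to\infty$, uniformly in $x\in\mathbb R^d$,*
$$\sum_{l\in\mathbb Z^d}|\chi(l)-\chi(x)|\,w(x-l)=o(1)\,\chi(x).$$

*Proof.* If $|x-l|\le\sqrt L$, then $|\chi(l)-\chi(x)|\le CL^{-1/2}\chi(x)$. For the other terms use $|\chi(l)-\chi(x)|\le\chi(l)+\chi(x)$ and $\sum_{|x-l|>\sqrt L}w(x-l)=o(1)$.

This handles the contribution of $\chi(x)$. It also handles that of $\chi(l)$ when $|x-l|\le(L+|x|)/2$, because then $\chi(l)\le2^\beta\chi(x)$. For the remaining $l$ we have $w(x-l)\le2^\beta L^{-\beta}\chi(x)$. Since $\sum_l\chi(l)\le CL^d$, these terms contribute at most $CL^{d-\beta}\chi(x)$. $\square$

By Lemma 4.2 and (3.5), $\sum_n\chi(n)\phi_n(x)=(\int g+o(1))\chi(x)$. Take one large value of $L$ and multiply $\chi$ by a constant. We obtain a function $\psi$, fixed from now on, such that
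$$0\le\psi\le Cw,\qquad\sum_{n\in\mathbb Z^d}\psi(n-k)\phi_n(x)\ge2w(x-k)\quad(k\in\mathbb Z^d,\ x\in\mathbb R^d).\tag{4.1}$$

### 4.2 Truncation

Let $L$ now be a new large constant, to be fixed in Lemma 4.3, and put $K=1/(L\delta)$. Let $\zeta$ be a smooth even function that is non-increasing on $[0,\infty)$, equal to $1$ on $[-K,K]$, positive on $(-2K,2K)$, and zero elsewhere. Let $p_0=\int(1-\zeta)\,d\gamma$. Take independent variables
$$Y_i\sim\frac{\zeta\gamma}{1-p_0},\qquad Z_i'\sim\frac{(1-\zeta)\gamma}{p_0},\qquad\epsilon_i\sim\text{Bernoulli}(p_0).$$
Proposition 4.1 concerns only laws. So we may take $Z_i=Y_i$ if $\epsilon_i=0$, and $Z_i=Z_i'$ otherwise. For $|s|\le1$ define
$$V=\sum_iY_i^2w_i,\qquad G_s=\sum_iY_i\phi_i+s\delta V,$$
$$\sigma_i=\epsilon_i\big(3C_0|Z_i'|+\delta Z_i'^2\big),\qquad P=\sum_i\sigma_iw_i.$$
The field $P$ is independent of $Y=(Y_i)$. Since $|Y_i|\le2K\le2|Z_i'|$, we have
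$$f+\delta U\le G_1+P+C\delta,\qquad G_{-1}-P\le f-\delta U+C\delta.\tag{4.2}$$

Write $\partial_i=\partial/\partial Y_i$ and $r=-\zeta'/\zeta$. Then $\mathbb E|r(Y_i)|<\infty$ and $y\,r(y)\ge K|r(y)|$. For a function $A$ of $Y$ with $A$ and $\partial_iA$ bounded, integration by parts gives
$$\mathbb E[\partial_iA]=\mathbb E[(Y_i+r(Y_i))A].\tag{4.3}$$

### 4.3 Two vector fields

Fix a centre $j\in\mathbb Z^d$. For $i=(l,a)$ put
$$\kappa_a=\min\{1,Lb_a\},\qquad\chi_i=\kappa_a\,w\big((l-j)/L\big).$$
Thus $\chi_l=w((l-j)/L)$ for $l\in\mathbb Z^d$. Also $w_i(j)\le\chi_i\le1$ and $\sum_i\chi_i<\infty$. We use a dilation and a shift,
$$\mathcal D=\sum_i\chi_iY_i\partial_i,\qquad\mathcal S=\sum_{n\in\mathbb Z^d}m_n(Y)\,\partial_n,$$
with coefficients $m_n$ constructed below. We write $\mathcal D_j,\mathcal S_j$ when the centre matters. By (4.3),
$$\mathbb E[\mathcal DA]=\mathbb E[\mathcal D^*\cdot A],\qquad\mathbb E[\mathcal SA]=\mathbb E[\mathcal S^*\cdot A],\tag{4.4}$$
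where $\mathcal D^*$ and $\mathcal S^*$ denote the random variables
$$\mathcal D^*=H-\sum_i\chi_i,\qquad H=\sum_i\chi_i\big(Y_i^2+Y_ir(Y_i)\big),$$
$$\mathcal S^*=\sum_n\big(m_n(Y_n+r(Y_n))-\partial_nm_n\big).$$
The coefficients will satisfy $\sum_n\sup(m_n+\sum_i|\partial_im_n|)<\infty$. So all series below converge absolutely, and (4.4) holds whenever $A$ and its first partial derivatives are uniformly bounded.

**Lemma 4.3.** *There is $L$, depending only on $g$ and $\beta$, with the following property. For every $B\ge1$ there is $C$ such that, for small $\delta$ and each $j$, one can choose $m_n\ge0$ satisfying the following. For all $|s|\le1$ and $x\in\mathbb R^d$, with $G=G_s$ and $k=\lfloor x\rfloor\in\mathbb Z^d$:*

1. *$\mathcal SG(x)\ge B\chi_k+|\mathcal DG(x)-\chi_kG(x)|$;*
2. *$\sum_nm_n|\partial_nG(x)|\le C\,\mathcal SG(x)$ and $0\le\mathcal Dm_n\le m_n$;*
3. *$|\mathcal S^*|\le\frac12H+C$;*
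4. *$\sum_j\big(\mathcal S_jG(x)+|\mathcal D_jG(x)|\big)\le C\sqrt{1+V(x)}$.*

*Proof.* Until $L$ is fixed, constants do not depend on $L$ or $B$. We have $\delta|Y_i|\le2/L$ and
$$\mathcal DG-\chi_kG=\sum_i(\chi_i-\chi_k)Y_i\phi_i+s\delta\sum_i(2\chi_i-\chi_k)Y_i^2w_i.$$
Therefore
$$|\mathcal DG(x)-\chi_kG(x)|\le C\sum_i\Gamma_{k,i}|Y_i|,\tag{4.5}$$
where, for $k\in\mathbb Z^d$ and $i=(l,a)$,
$$\Gamma_{k,i}=\Big(|\chi_l-\chi_k|+(1-\kappa_a+L^{-1})\chi_l\Big)\,b_a\,w(k-l).$$

As $L\to\infty$, uniformly in $j$, $k$ and $i$,
$$\sum_i\Gamma_{k,i}=o(1)\chi_k,\qquad\sum_k\Gamma_{k,i}=o(1)\chi_i.\tag{4.6}$$
The first estimate follows from Lemma 4.2 and $\sum_ab_a(1-\kappa_a)\to0$. The second follows from Lemma 4.2 and the inequalities $b_a\le\kappa_a$ and $b_a(1-\kappa_a)\le\kappa_a/L$.

Let $\langle y\rangle=\sqrt{1+y^2}$, and define
$$\alpha_k=B\chi_k+\sum_i\Gamma_{k,i}\langle Y_i\rangle,\qquad m_n=C_1\sum_k\psi(n-k)\alpha_k.$$
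We have $\partial_nG=\phi_n+2s\delta Y_nw_n$, and the second term is at most $4w_n/L$ in absolute value. So for large $L$, (4.1) gives
$$C_1\sum_k\alpha_kw(x-k)\le\mathcal SG(x)\le\sum_nm_n|\partial_nG(x)|\le CC_1\sum_k\alpha_kw(x-k).\tag{4.7}$$
Keep only the term $k=\lfloor x\rfloor$ on the left and compare with (4.5). This proves (1) for a suitable $C_1$, independent of $L$ and $B$. The first part of (2) also follows from (4.7).

By (4.6) and Lemma 4.2, we can now fix $L$ so large that
$$m_n=\mu_n+\sum_iA_{n,i}\langle Y_i\rangle,$$
with deterministic non-negative coefficients satisfying
$$\mu_n\le CB\chi_n,\qquad\sum_iA_{n,i}\le\frac{\chi_n}{12},\qquad\sum_nA_{n,i}\le\frac{\chi_i}{12}.$$
From now on constants may depend on $L$ and $B$. The second part of (2) follows from $0\le y\,\partial_y\langle y\rangle\le\langle y\rangle$ and $\chi_i\le1$.

For (3), note that $\langle Y_i\rangle\le3K$. So for small $\delta$ we have $m_n\le K\chi_n/2$, and hence
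$$m_n|r(Y_n)|\le\tfrac12\chi_nY_nr(Y_n).$$
Next, $|\partial_nm_n|\le A_{n,n}\le\chi_n$. Finally, using $2|Y_n|\langle Y_i\rangle\le Y_n^2+1+Y_i^2$,
$$\sum_nm_n|Y_n|\le\sum_n\chi_n\big(\tfrac14Y_n^2+C\big)+\tfrac1{24}\sum_n\chi_nY_n^2+\tfrac1{24}\sum_i\chi_i(1+Y_i^2)\le\tfrac12\sum_i\chi_iY_i^2+C.$$
These three estimates give (3).

For (4), sum over the centres $j$. We have $\sum_j\chi_i\le C$ and $\sum_j\Gamma_{k,i}\le Cw_i(k)$, so $\sum_j\alpha_k\le C\sum_i\langle Y_i\rangle w_i(k)$. By (4.7) and $|\partial_iG|\le Cw_i$, the left side of (4) is at most $C\sum_i\langle Y_i\rangle w_i(x)$. The Cauchy–Schwarz inequality finishes the proof. $\square$

### 4.4 The quadratic term

**Lemma 4.4.** $G_1\preceq G_{-1}$.

*Proof.* Let $\Phi\in\mathcal T_B$ and $|s|\le1$. Write $A=\Phi(G_s)$ and $\pi=\pi_{G_s}$. We first prove that
$$\mathbb E\,\pi(V)\le C_B\,\mathbb E\,\pi(1).\tag{4.8}$$

By the chain rule, $\mathcal SA=\pi(\mathcal SG_s)$ and $\mathcal DA=\pi(\mathcal DG_s)$. The measure $\pi$ is supported on $\{|G_s|\le B\}$, so Lemma 4.3(1) gives
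$$|\mathcal DA|\le\mathcal SA.$$
Apply (4.4) to $\mathcal SA$ and to $\mathcal DA$. The second derivatives of $A$ cancel, leaving
$$\mathbb E[\mathcal D^*\cdot\mathcal SA]-\mathbb E[\mathcal S^*\cdot\mathcal DA]=\mathbb E[\mathcal D\mathcal SA-\mathcal S\mathcal DA]=\mathbb E\sum_n(\mathcal Dm_n-\chi_nm_n)\,\partial_nA.$$
By Lemma 4.3(3), the left side is at least $\mathbb E[(\frac12H-C)\,\mathcal SA]$. By Lemma 4.3(2), the right side is at most $C\,\mathbb E[\mathcal SA]$. Since $\chi_i\ge w_i(j)$, we have $H\ge V(j)$. Hence
$$\mathbb E[V(j)\,\pi(\mathcal S_jG_s)]\le C\,\mathbb E\,\pi(\mathcal S_jG_s).$$

Sum over $j$. By Lemma 4.3(1), $\mathcal S_jG_s(x)$ is non-negative, and it is at least $1$ when $j=\lfloor x\rfloor$. Also $V(\lfloor x\rfloor)\ge cV(x)$. Using Lemma 4.3(4) on the right, we get
$$\mathbb E\,\pi(V)\le C\,\mathbb E\,\pi\big(\sqrt{1+V}\big)\le\tfrac12\mathbb E\,\pi(V)+C\,\mathbb E\,\pi(1).$$
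All terms are finite because $V\le CK^2$. This proves (4.8).

Now put $C'=C_{B+1}$ and assume $2C'\delta\le1$. Then $h\mapsto\Phi(h-C'\delta(s+1))$ belongs to $\mathcal T_{B+1}$. Let $\pi$ be its derivative at $G_s$. By (4.8),
$$\frac d{ds}\mathbb E\,\Phi\big(G_s-C'\delta(s+1)\big)=\delta\,\mathbb E\,\pi(V)-C'\delta\,\mathbb E\,\pi(1)\le0.$$
Integrating over $[-1,1]$ proves the lemma. $\square$

### 4.5 The large values

**Lemma 4.5.** $G_1+P\preceq G_1$.

*Proof.* Let $\Phi\in\mathcal T_B$ and $G=G_1$. Apply Lemma 4.3 with $B+2$ in place of $B$, and put $\mathcal R_j=\mathcal S_j-\mathcal D_j$. Parts (3) and (1) give
$$\mathcal R_j^*:=\mathcal S_j^*-\mathcal D_j^*\le C,\qquad\mathcal R_jG\ge c\,w_j\ \text{ on }\{G\le B+1\}.\tag{4.9}$$

Fix a deterministic function $h\ge-1$, and put $A_\tau=\Phi(G+h+\tau w_j)$ for $\tau\ge0$. The derivative of $\Phi$ at this field is supported on $\{G\le B+1\}$. So (4.9) gives
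$$0\le\partial_\tau A_\tau\le C\,\mathcal R_jA_\tau.$$
The function $u(\tau)=\mathbb E[\mathcal R_jA_\tau]=\mathbb E[\mathcal R_j^*\cdot A_\tau]$ therefore satisfies
$$u'(\tau)=\mathbb E[\mathcal R_j^*\cdot\partial_\tau A_\tau]\le C\,\mathbb E[\partial_\tau A_\tau]\le Cu(\tau).$$
By Gronwall's inequality,
$$\mathbb E\,\pi_{G+h+\tau w_j}(w_j)\le Ce^{C\tau}\,\mathbb E\,\pi_{G+h}(\mathcal R_jG).\tag{4.10}$$

Now let $t\in[0,1]$ and $\pi=\pi_{G+tP-t\delta}$. For $i=(j,a)$, condition on all the variables $\sigma_{i'}$, which are independent of $Y$. Apply (4.10) with
$$h=t\sum_{i'\ne i}\sigma_{i'}w_{i'}-t\delta,\qquad\tau=t\,b_a\sigma_i\le\sigma_i.$$
Since $h$ is independent of $\sigma_i$, we obtain
$$\mathbb E[\sigma_i\,\pi(w_i)]\le Cb_a\,\mathbb E[\sigma_ie^{C\sigma_i}]\ \mathbb E[\pi(\mathcal R_jG)\mid\sigma_i=0].$$

For small $\delta$ we have $\mathbb P[\sigma_i=0]\ge\frac12$. Since $\pi(\mathcal R_jG)\ge0$ by (4.9), the last factor is at most $2\,\mathbb E\,\pi(\mathcal R_jG)$. Also, for small $\delta$,
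$$\mathbb E[\sigma_ie^{C\sigma_i}]\le\int_{|z|\ge K}e^{C(|z|+\delta z^2)}\,d\gamma(z)\le e^{-K^2/8}.$$
Sum over $i$, using Lemma 4.3(4) and $V\le CK^2$. Since $K=1/(L\delta)$, for small $\delta$ we get
$$\mathbb E\,\pi(P)\le CKe^{-K^2/8}\,\mathbb E\,\pi(1)\le\delta\,\mathbb E\,\pi(1).$$
Thus $t\mapsto\mathbb E\,\Phi(G+tP-t\delta)$ is non-increasing on $[0,1]$, which proves the lemma. $\square$

*Proof of Proposition 4.1.* The law of $Y$ is symmetric. So $-G_1$ has the law of $G_{-1}$, and $-(G_1+P)$ has the law of $G_{-1}-P$. Lemma 4.5 therefore also gives $G_{-1}\preceq G_{-1}-P$. Together with (4.2) and Lemma 4.4,
$$f+\delta U\ \preceq\ G_1+P\ \preceq\ G_1\ \preceq\ G_{-1}\ \preceq\ G_{-1}-P\ \preceq\ f-\delta U.\qquad\square$$

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Let $\delta=C\lambda^{-1/2}$, with $C$ from (3.6). Both $f$ and $f_\lambda$ lie between $f-\delta U$ and $f+\delta U$. Let $(G,G')$ be either $(f_\lambda,f)$ or $(f,f_\lambda)$. By Proposition 4.1, for large $\lambda$,
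$$\mathbb E\,\Phi(G-C\lambda^{-1/2})\le\mathbb E\,\Phi(G')\qquad\text{for all }\Phi\in\mathcal T_{B+2}.$$

Let $[u]$ be the point of $[-B-1,B+1]$ nearest to $u$. If $\Psi$ is continuous and non-decreasing, then mollifications of $\Psi([u_1],\dots,[u_p])$ at scales less than $1$ define elements of $\mathcal T_{B+2}$. Hence every finite-dimensional distribution of $[G-C\lambda^{-1/2}]$ is stochastically dominated by the corresponding distribution of $[G']$.

By Strassen's theorem [Str], stochastically ordered laws on $\mathbb R^p$ admit a coordinatewise ordered coupling. Take a weak limit of such couplings, using the compactness of $[-B-1,B+1]^{\mathbb Q^d}$. We obtain a coupling in which
$$[G-C\lambda^{-1/2}]\le[G']$$
at all rational points. Sample the two fields from their conditional laws given these truncated values. By continuity, the inequality then holds on all of $\mathbb R^d$. For $|\ell|\le B$ it shows that $G'(x)\le\ell$ implies $G(x)\le\ell+C\lambda^{-1/2}$. $\square$

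*Proof of Theorem 1.* Call a cube $k+[0,1]^d$ bad if $\sup|f|\ge M$ on it. Since $|f|\le CU$, (3.7) shows that any $n$ given cubes are all bad with probability at most $e^{(C-cM)n}$.

For large $M$, the usual Peierls counts apply. Almost surely there is no infinite path of touching bad cubes. With positive probability there is an infinite path of good cubes in a coordinate plane. Hence $|\ell_c(f)|\le M$.

Apply Theorem 2 with $B=M+2$. By the first coupling, $\{f_\lambda\le\ell\}$ percolates with positive probability when $\ell>\ell_c(f)+C\lambda^{-1/2}$. By the second, it almost surely does not percolate when $\ell<\ell_c(f)-C\lambda^{-1/2}$. $\square$

## 6. Optimality

**Proposition 6.1.** *If $\int g^3\ne0$, then $\lambda^{-1/2}$ cannot be replaced by $o(\lambda^{-1/2})$ in Theorem 2 or in Theorem 3.*

*Proof.* Let $p$ be the density of $f(0)$. Choose $\Psi$ smooth, non-decreasing and non-constant, with $\Psi'$ supported in a small interval around $0$ on which $p''<0$. Either improvement would give
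$$\mathbb E\Psi(f_\lambda(0))-\mathbb E\Psi(f(0))=o(\lambda^{-1/2}).$$
On the other hand,
$$\mathbb Ee^{iuf_\lambda(0)}=\exp\Big(\lambda\int\big(e^{iug/\sqrt\lambda}-1-iug/\sqrt\lambda\big)\Big).$$
So $\sqrt\lambda\,(\mathbb Ee^{iuf_\lambda(0)}-\mathbb Ee^{iuf(0)})$ is bounded by $C|u|^3$, and it converges to $\frac16(iu)^3(\int g^3)\,\mathbb Ee^{iuf(0)}$. Fourier inversion for $\Psi'$ and dominated convergence give
$$\sqrt\lambda\,\big(\mathbb E\Psi(f_\lambda(0))-\mathbb E\Psi(f(0))\big)\to\frac16\int g^3\int\Psi'p''\ne0.\qquad\square$$

**Proposition 6.2.** *There is $g\in C_c^\infty(\mathbb R^d)$ with $\int g=0$ for which the conclusion of Theorem 2 fails.*

*Proof.* Let $h$ be the product of the tent functions $(1-|x_q|)_+$, convolved with an even mollifier. Then $\sum_lh(x-l)=1$ and $\sum_ll_1h(x-l)=x_1$. Put $g=\partial h/\partial x_1$.

Fix $\lambda,M>0$ and an integer $A>2M\sqrt\lambda$. For a large integer $R$, consider the following event. In $[-3R,3R]^d$, the process $\mathcal P_\lambda$ consists of exactly $A(l_1+2R)$ points within distance $c/R$ of each $l\in\mathbb Z^d\cap[-2R,2R]^d$. This event has probability at least $\exp(-O(R^{d+1}\log R))$. Since $\sum_l(l_1+2R)g(x-l)=1$, for small $c$ it forces $F_\lambda\ge A/2$, and so $f_\lambda>M$, on $[-R,R]^d$.

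Because $g$ is a derivative, the average of $f$ against a smooth probability density at scale $R$ has variance $O(R^{-d-2})$. Hence
$$\mathbb P\big[f>1\text{ on }[-R,R]^d\big]\le\exp(-cR^{d+2}).$$
Comparing the two probabilities as $R\to\infty$ shows that no coupling has $\{f\le1\}\subset\{f_\lambda\le M\}$ almost surely. $\square$

## References

[AG] M. Aizenman, G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, *J. Stat. Phys.* 63 (1991).

[Alp] B. Alpert, A class of bases in $L^2$ for the sparse representation of integral operators, *SIAM J. Math. Anal.* 24 (1993).

[CY] M. Cattaneo, R. Yu, Strong approximations for empirical processes indexed by Lipschitz functions, arXiv:2406.04191.

[DGRS] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo, Equality of critical parameters for percolation of Gaussian free field level-sets, *Duke Math. J.* 172 (2023).

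[Ein] U. Einmahl, Extensions of results of Komlós, Major, and Tusnády to the multivariate case, *J. Multivariate Anal.* 28 (1989).

[KMT] J. Komlós, P. Major, G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF. I, *Z. Wahrsch. Verw. Gebiete* 32 (1975).

[Kol] V. Koltchinskii, Komlós–Major–Tusnády approximation for the general empirical process and Haar expansions of classes of functions, *J. Theoret. Probab.* 7 (1994).

[LM] R. Lachièze-Rey, S. Muirhead, Asymptotics for the critical level and a strong invariance principle for high intensity shot noise fields, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023); arXiv:2111.09180.

[Mos] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).

[MRV] S. Muirhead, A. Rivera, H. Vanneuville, with L. Köhler-Schindler, The phase transition for planar Gaussian percolation models without FKG, *Ann. Probab.* 51 (2023); arXiv:2010.11770.

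[Sev] F. Severo, Sharp phase transition for Gaussian percolation in all dimensions, *Ann. H. Lebesgue* 5 (2022); arXiv:2105.05219.

[Str] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).

[SW] E. Stein, S. Wainger, Oscillatory integrals related to Carleson's theorem, *Math. Res. Lett.* 8 (2001).

[Zai] A. Zaitsev, Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments, *ESAIM Probab. Stat.* 2 (1998).
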